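# A short proof of the min-max theorem for prescribed mean curvature hypersurfaces in noncompact manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stryker proved a min-max theorem for hypersurfaces of prescribed mean curvature in complete manifolds, with control of area, index and location. His proof rebuilds Almgren–Pitts theory in the presence of an obstacle. We deduce the full theorem directly from the known theory in closed manifolds. The method is to write the functional as a nonnegative energy and multiply it by a weight that is large in places the sweepout does not visit.

## 1. Introduction

### The theorem

Let $(M,g)$ be a connected complete Riemannian manifold of dimension $3\le n+1\le 7$, and let $h\in C^\infty(M)$. An immersed hypersurface with unit normal $\nu$ is *$h$-PMC* if its mean curvature is $H=h$. Round spheres have $H>0$ for the outward normal. The hypersurface is *almost embedded* if it is locally a union of embedded sheets that may touch but do not cross. Index and stability refer to the operator
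$$\mathcal J=-\Delta-|A|^2-\operatorname{Ric}(\nu,\nu)-\partial_\nu h .$$

We use the setting of [S2, §§8–9]. Fix an open set $\Omega_0$ with smooth compact boundary. On finite perimeter sets $E$ with $E\triangle\Omega_0$ bounded, define
$$\mathcal A^h(E)=P(E)-\int_M h\,(1_E-1_{\Omega_0}),$$
where $P$ is perimeter. The flat topology is $L^1$ convergence. The $\mathbf F$-topology adds varifold convergence of the reduced boundaries $\partial^*E$. For sets that agree outside a fixed compact set, $\mathbf F$-convergence does not depend on the metric. It is then equivalent to $L^1$ convergence together with convergence of perimeters, by Reshetnyak's theorem [AFP, Theorem 2.39].

Let $X$ be a connected finite cubical complex of dimension $k$, and $Z$ a nonempty subcomplex. A *sweepout* is an $\mathbf F$-continuous family $\Phi(x)$, $x\in X$, of such sets. As in [S2, §1.2 and Remark 9.4], its span $\operatorname{Span}\Phi=\overline{\bigcup_x\partial^*\Phi(x)}$ is understood to be compact.

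A sequence $(\Phi_i)$ of $\mathbf F$-continuous families is *admissible* if there are flat homotopies $\Psi_i$ from $\Phi_i$ to $\Phi$ with
$$\sup_{t\in[0,1],\,z\in Z}\mathbf F(\Psi_i(t,z),\Phi(z))\to0 .$$
The *width* is the infimum of $\limsup_i\max_X\mathcal A^h\circ\Phi_i$ over admissible sequences. We call $\Phi$ *nontrivial* if its width exceeds $\max_Z\mathcal A^h\circ\Phi$.

The complement of the span splits into two open sets $I_+$ and $I_-$. Up to null sets, $I_+$ lies inside every $\Phi(x)$ and $I_-$ lies outside every $\Phi(x)$. Put
$$\operatorname{Loc}(\Phi,h)=\operatorname{Span}\Phi\ \cup\ \big(\overline{I_+}\cap\overline{\{h<0\}}\big)\ \cup\ \big(\overline{I_-}\cap\overline{\{h>0\}}\big).$$

**Theorem** (Stryker [S2, Theorem 9.5]). *Suppose that, outside a compact set $K_h$, we have $h\ge0$ on $\Omega_0$ and $h\le 0$ on $M\setminus\Omega_0$. If $\Phi$ is nontrivial, there is a smooth, complete, almost embedded $h$-PMC hypersurface $\Sigma$ with*
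$$\operatorname{Area}\Sigma\le\max_X\mathcal A^h\circ\Phi+|K_h|\sup_{K_h}|h|,\qquad \operatorname{index}\Sigma\le k,\qquad \Sigma\cap\operatorname{Loc}(\Phi,h)\ne\varnothing .$$

The case $\Omega_0=\varnothing$ contains the main theorem as stated in the introduction of [S2], its Theorem 1.3.

### Previous work

For closed manifolds, PMC min-max theory is due to Zhou–Zhu [ZZ] and Zhou [Z]. Minimal hypersurfaces in noncompact manifolds were constructed by Chambers–Liokumovich [CL], Song [So] and Stryker [S1], among others.

Mazurowski [Ma] treated functions $h$ tending to a positive constant, on $\mathbb R^{n+1}$, and constant $h$ on asymptotically flat manifolds. Chambers, Dey, Liokumovich, Zhou and Zhu [CDLZZ] treat one-parameter sweepouts when $h\in L^1$ and $M$ has sublinear volume growth. Neither result contains the Theorem.

The only previous proof I know is that of [S2]. It has three main parts:

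1. a min-max theory with an obstacle, including a constrained pull-tight, replacements, $C^{1,\alpha}$ obstacle regularity and boundary tangent cones;
2. an adaptation to $\mathcal A^h$ of the minimality theorems of White [W] and Inauen–Marchese [IM];
3. an iterated cutting of the manifold, with six cases for the boundary components.

### What is new

The proof below uses none of these three parts. Its only min-max input is Zhou's theorem for closed manifolds, and only the statement of that theorem is used.

- Obstacles and cutting are replaced by multiplication by a weight. This raises all energies and leaves those of the sweepout unchanged. The monotonicity formula and the classical maximum principle then keep solutions out of the weighted region (Lemmas 1 and 2).
- Stable solutions are dealt with by a calibration and a perturbation of $h$. This argument needs only the *value* of the width (Lemma 3).
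- Sweepouts are carried from a closed manifold back to $M$ by truncating along a generic Lipschitz graph. No interpolation theorem is needed (Lemma 5).

The barrier theorem [S2, Theorem 1.4] comes out as a by-product (§6).

Several ideas are borrowed. From Stryker we keep the use of an exhaustion and of generic data, the maximal disjoint family of unstable hypersurfaces [S1], and the role of the inequality $-h>h$ [S2]. Perturbing the data against a small set of critical values is an idea of Irie–Marques–Neves [IMN]. Local minimality of strictly stable hypersurfaces is known in several forms [W, MR, IM]; we prove the case we need directly. Truncation by intersection, followed by interpolation, appears in [Ma].

## 2. Energy, weights, and the cited results

A *pair* $p=(g,h)$ consists of a metric and a function. Pairs carry the $C^\infty$ topology. With $h^\pm=\max(\pm h,0)$, define the *energy* of $E$ in $V$ by
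$$\mathcal E_p(E;V)=P(E;V)+\int_{V\cap E}h^-+\int_{V\setminus E}h^+ .$$
We omit $V$ when it is the whole manifold. In the setting of the Theorem,
$$\mathcal E_p=\mathcal A^h+c_0,\qquad c_0=\int_{\Omega_0}h^-+\int_{M\setminus\Omega_0}h^+\le |K_h|\sup_{K_h}|h| .\tag{1}$$
So we may use $\mathcal E_p$ in place of $\mathcal A^h$. We write $L(p)$ for the corresponding width.

Say that $K$ *carries* $\Phi$ if every $\Phi(x)$ has zero energy outside $K$. In the Theorem, $\operatorname{Loc}(\Phi,h)$ is compact and carries $\Phi$.

A *critical domain* for $p$ is an open set $\Omega$ with smooth embedded boundary on which $H=h$ for the outward normal. The boundary may be empty, in which case $\Omega$ counts as strictly stable. Energy, criticality and index are unchanged if we replace sets by their complements and $h$ by $-h$. We call this *the symmetry*.

A *weight* is a smooth function $w\ge1$. It acts on pairs by
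$$wp=(w^{2/n}g,\ w^{-1/n}h).$$
The map $p\mapsto wp$ is a homeomorphism, and it multiplies the measure $\mathcal E_p(E;\cdot)$ by $w$. Written in the metric $g$, the equation for a critical domain of $wp$ is
$$H+\partial_\nu\log w=h .\tag{2}$$

Now let $N$ be a closed connected manifold of dimension $3\le n+1\le7$. The width of a sweepout in $N$ is continuous in the pair, because $|\mathcal E_q-\mathcal E_p|\le o(1)(1+\mathcal E_p)$ as $q\to p$.

Following [Z, §3.3], a pair is *good* if:

- $h$ is Morse, $0$ is a regular value, and the mean curvature of $\{h=0\}$ vanishes to at most finite order (an open condition);
- every almost embedded $h$-PMC boundary is embedded and nondegenerate.

We use three results of Zhou, all of which are also inputs to [S2].

**(Z1)** *Good pairs are dense* [Z, Lemma 3.5].

**(Z2)** *If $p$ is good and $\Phi$ is nontrivial for $p$, there is a critical domain $\Omega$ of index at most $k$ with $\mathcal E_p(\Omega)=L(p)$* [Z, Theorems 1.7 and 3.6].

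**(Z3)** *Let $p_j\to p$ with $p$ good, and let $\Omega_j$ be critical domains for $p_j$ with bounded boundary area and index. Then a subsequence converges smoothly to a critical domain for $p$* [Z, Theorems 2.6 and 2.8].

The normalization $\int h\ge0$ in [Z] is removed by the symmetry. In (Z3), the cited theorems give convergence with multiplicity one. The limit is embedded because $p$ is good, so the convergence is smooth by Allard's theorem. The closed manifolds used below are orientable whenever $M$ is, and our arguments make no use of orientation.

As in [S2], the last step uses the compactness theorem of Sharp [Sh] and Zhou [Z] in local form. Those papers state it for closed manifolds, so the appendix gives the proof.

**(C)** *Let open sets $V_j$ exhaust $M$, and let pairs $(g_j,h_j)$ on $V_j$ converge locally smoothly to $(g,h)$. Let $\Sigma_j\subset V_j$ be properly embedded $h_j$-PMC hypersurfaces with index at most $k$ and area at most $\Lambda+o(1)$. Then there is a proper, almost embedded $h$-PMC hypersurface $\Sigma$ in $M$ with index at most $k$ and area at most $\Lambda$. After passing to a subsequence, $\Sigma$ contains every limit of points $y_j\in\Sigma_j$.*

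Finally, we record a standard computation. Let $\Gamma$ be a closed, connected, embedded $h$-PMC hypersurface. Let $\lambda$ be the first eigenvalue of $\mathcal J$, with eigenfunction $\varphi>0$. The leaves $\exp(s\varphi\nu)$ foliate a neighbourhood of $\Gamma$. For the normal pointing toward increasing $s$, they satisfy
$$H-h=\lambda\varphi s+O(s^2).\tag{3}$$

## 3. Three lemmas

In this section and the next, the ambient manifold $N$ is closed.

**Lemma 1 (heavy regions are empty).** *Let $p=(g,h)$ be a pair and $\Lambda>0$. Let $Q$ be a compact subset of an open set $V$ on which $h<0$. There are $R_0$ and a neighbourhood $\mathcal O$ of $p$ with the following property. If $q\in\mathcal O$ and $w$ equals a constant $R\ge R_0$ on $V$, then every critical domain $\Omega$ for $wq$ with $\mathcal E_{wq}(\Omega)\le\Lambda$ satisfies $\overline\Omega\cap Q=\varnothing$.*

*Proof.* Fix $r>0$ so small that the closed $2r$-neighbourhood of $Q$ lies in $V$. Suppose $y\in\overline\Omega\cap Q$.

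If $B_r(y)\subset\Omega$, the volume term gives $\mathcal E_q(\Omega;V)\ge c>0$. Otherwise $\partial\Omega$ meets $B_r(y)$. By (2), its mean curvature in $V$, measured in the metric of $q$, is bounded independently of $R$. The monotonicity formula again gives $\mathcal E_q(\Omega;V)\ge c$.

The constant $c$ is independent of $w$ and uniform for $q$ near $p$. So $\Lambda\ge Rc$, which fails for large $R$. ∎

**Lemma 2 (sliding).** *Let $\Omega$ be critical for $wq$, where $q=(g,h)$. Let $\Gamma\times[a,b]\subset N$ be a collar with closed leaves and coordinate $s$. Suppose the leaves with $a<s<b$ satisfy $H+\partial_\nu\log w>h$, with $\nu$ pointing toward increasing $s$. If $\overline\Omega$ misses $\Gamma\times\{b\}$, then it misses $\Gamma\times(a,b]$.*

*Proof.* Otherwise the maximum of $s$ on the part of $\overline\Omega$ in the collar lies in $(a,b)$. At a maximum point, $\Omega$ touches a leaf from below, with the same normal. Hence $H_{\partial\Omega}\ge H_{\rm leaf}$ there, contradicting (2). ∎

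**Lemma 3 (the width does not follow a stable domain).** *Let $\Phi$ be nontrivial for $p=(g,h)$. Let $\Omega$ be a strictly stable critical domain with $\mathcal E_p(\Omega)=L(p)$. Then there are pairs $p'$ arbitrarily close to $p$, and equal to $p$ near $\partial\Omega$, with $L(p')>\mathcal E_{p'}(\Omega)$.*

*Proof.* Take the foliation (3) around each component of $\partial\Omega$, and let $\nu$ be its unit normal field. The field $Y=(1-s^4)\nu$ satisfies $\operatorname{div}Y-h=\lambda\varphi s+O(s^2)$ with $\lambda>0$. So $\operatorname{div}Y-h$ has the sign of $s$ on a thin tube $T=\{|s|\le\delta\}$. Cut $Y$ off outside $T$, so that $|Y|\le1-\delta^4$ on $N\setminus T$. If $\partial\Omega=\varnothing$, take $T=\varnothing$ and $Y=0$.

Put $v(E)=|(E\triangle\Omega)\setminus T|$. By the divergence theorem,
$$\begin{aligned}\mathcal E_p(E)-\mathcal E_p(\Omega)&=\int_{\partial^*E}\big(1-\langle Y,\nu_E\rangle\big)+\int_N(\operatorname{div}Y-h)(1_E-1_\Omega)\\&\ge\delta^4P(E;N\setminus T)-Cv(E).\end{aligned}$$
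Apply the relative isoperimetric inequality to $E\triangle\Omega$ in the finitely many components of $N\setminus T$. It gives $P(E;N\setminus T)\ge c\,v(E)^{n/(n+1)}$ when $v(E)$ is small. So there is $\rho>0$ such that
$$v(E)\le\rho\quad\Longrightarrow\quad\mathcal E_p(E)\ge L(p).\tag{4}$$

Choose a smooth $\phi$ that vanishes near $\partial\Omega$, with $\phi\ge0$ in $\Omega$, $\phi\le0$ outside $\Omega$, and $|\phi|=1$ off $T$. For small $\tau>0$ let $p'=(g,h+\tau\phi)$. Then
$$\mathcal E_{p'}(E)-\mathcal E_{p'}(\Omega)\ge\mathcal E_p(E)-L(p)+\tau v(E).$$

Suppose $L(p')\le\mathcal E_{p'}(\Omega)$. Then there is an admissible sequence such that, for large $i$, every slice $E=\Phi_i(x)$ satisfies
$$\mathcal E_p(E)\le L(p)+\tau\big(\rho/2-v(E)\big).\tag{5}$$
By (4) and (5), no slice has $v=\rho$. For large $i$ the slices over $Z$ have $\mathcal E_p<L(p)$, so they have $v>\rho$. Since $X$ is connected, all slices have $v>\rho$. Now (5) gives $L(p)\le L(p)-\tau\rho/2$, a contradiction. ∎

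## 4. Localization in a closed manifold

**Proposition 4.** *Let $p=(g,h)$ be a good pair on $N$, and let $\Phi$ be a nontrivial sweepout. Suppose a compact set $K$ carries $\Phi$ and $h$ has no zeros outside $K$. Let $\Lambda>\max_X\mathcal E_p\circ\Phi$. Then some critical domain of energy at most $\Lambda$ and index at most $k$ has an unstable boundary component that meets $K$.*

*Proof.* Let $\mathcal M(q)$ be the set of critical domains for $q$ with energy at most $\Lambda$ and index at most $k$. By (Z3) and nondegeneracy, $\mathcal M(p)=\{\Omega_1,\dots,\Omega_m\}$ is finite.

Let $q$ range over a small open neighbourhood $\mathcal O$ of $p$, which we shrink as needed. By the implicit function theorem, $q$ has a unique critical domain $\Omega_i(q)$ in a fixed $C^{2,\alpha}$-neighbourhood of $\Omega_i$, and it depends continuously on $q$. By (Z3), every element of $\mathcal M(q)$ is one of the $\Omega_i(q)$.

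Suppose that no unstable component of any $\partial\Omega_i$ meets $K$. Let $\Gamma$ be the union of a maximal pairwise disjoint family of these unstable components. Call $i$ *free* if $\partial\Omega_i\cap\Gamma=\varnothing$. By maximality and nondegeneracy, $\Omega_i$ is strictly stable when $i$ is free.

*Step 1: a weight removes the domains that are not free.* Using (3), take a thin tube $T=\{|s|\le4\delta\}$ around $\Gamma$. Choose it disjoint from $K$ and from $\partial\Omega_i$ for every free $i$.

On each component of $T$ the function $h$ has a sign. We describe a component with $h<0$; the symmetry handles the others. Orient the leaves toward $\Gamma$. Since $\lambda<0$, formula (3) gives, for small $\delta$,
$$H-h=\lambda\varphi s+O(s^2)>0\quad(s<0),\qquad H-h=-2h+O(s)>0\quad(s>0).$$
On $\{\delta\le|s|\le4\delta\}$, the inequality $H>h$ persists for $q\in\mathcal O$.

Let $w$ be a nonincreasing function of $|s|$, equal to a large constant $R$ on $\{|s|\le2\delta\}$ and to $1$ outside $\{|s|<3\delta\}$. Then $\partial_\nu\log w\ge0$ on the leaves.

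Let $\Omega\in\mathcal M(wq)$. By Lemma 1, $\overline\Omega$ misses $\{|s|\le\delta\}$ in this component. By Lemma 2, applied on each side, it misses $\{|s|<4\delta\}$.

So $\partial\Omega$ avoids the interior of all of $T$, and $w=1$ near $\partial\Omega$. Since also $\mathcal E_q\le\mathcal E_{wq}$, we get $\Omega\in\mathcal M(q)$. If $i$ is not free, $\partial\Omega_i(q)$ meets the interior of $T$. Therefore
$$\mathcal M(wq)\subset\{\Omega_i(q): i\text{ free}\}\qquad(q\in\mathcal O).\tag{6}$$
For free $i$, the boundary of $\Omega_i(q)$ avoids $T$. So $\Omega_i(q)$ is a strictly stable critical domain for $wq$.

*Step 2: the free domains cannot account for the width.* We have $\mathcal E_{wp}\ge\mathcal E_p$. Equality holds on every $\Phi(x)$, because $w=1$ on $K$. So $\Phi$ is nontrivial for $wp$, and $L(wp)<\Lambda$. By continuity, the same holds for $wq$ with $q\in\mathcal O$.

Consider the finitely many relatively closed sets
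$$F_i=\{q\in\mathcal O: L(wq)=\mathcal E_{wq}(\Omega_i(q))\},\qquad i\text{ free}.$$
By (Z2) and (6), their union contains every $q\in\mathcal O$ for which $wq$ is good. By (Z1), they cover $\mathcal O$. Hence some $F_i$ has an interior point $q$.

A small change of $q$ away from $\partial\Omega_i(q)$ does not change $\Omega_i(q)$. So Lemma 3, applied to $wq$, gives pairs arbitrarily close to $q$ that are not in $F_i$. This is a contradiction. ∎

## 5. Proof of the Theorem

Write $p=(g,h)$ and $K=\operatorname{Loc}(\Phi,h)$. Fix a compact connected smooth domain $D\subset M$ with $K$ in its interior. Fix a small $\varepsilon>0$, less than $L(p)-\max_Z\mathcal E_p\circ\Phi$, and put
$$\Lambda=\max_X\mathcal E_p\circ\Phi+\varepsilon .$$

### Closing up

Take an exterior collar $\partial D\times[0,9]\subset M$ with coordinate $s$. Let $D_a=D\cup\{s\le a\}$, and let $N$ be the double of $D_9$. If $M$ is closed, take $N=D=M$; the collar is then empty.

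Let $\partial_+D=\partial D\cap I_+$. Call $\partial_+D\times[4,8]$ the *neck*, give it the coordinate $t=s-6$, and let $S=\{t=0\}$. The sets
$$\hat\Phi(x)=\Phi(x)\cap D_6$$
form a sweepout in $N$, with reduced boundaries $\partial^*\Phi(x)\cup S$. When $\Omega_0=\varnothing$ and $D$ is large, the neck is empty and Lemma 6 below is not needed.

Choose $\eta\in C^\infty(M)$ that vanishes on $K$, with $\pm\eta>0$ on $I_\pm\setminus K$. Choose a pair $p_0=(g_0,h_0)$ on $N$ such that:

- $p_0=(g,h+\varepsilon\eta)$ on $D_3$;
- $p_0=(g_S+dt^2,-t)$ on the neck, where $g_S$ is a metric on $S$ of area less than $\varepsilon$;
- $h_0>0$ on $\partial_+D\times[3,6)$, and $h_0<0$ on the rest of $N\setminus(D_3\cup S)$.

Outside $K\cup S$, the function $h_0$ is then positive inside the sets $\hat\Phi(x)$ and negative outside them.

Let $w$ be a weight equal to $1$ on $D$ and near $S$, and equal to a large constant $R$ outside $D_1\cup\{|t|<1/2\}$. On the neck, take $w$ to be a nondecreasing function of $|t|$. Then
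$$\mathcal E_{wp_0}(\hat\Phi(x))=\mathcal E_p(\Phi(x))+\operatorname{Area}S<\mathcal E_p(\Phi(x))+\varepsilon .\tag{7}$$

**Lemma 5.** *For large $R$, the width of $\hat\Phi$ for $wp_0$ is at least $L(p)$.*

*Proof.* Let $\mathcal G$ be the space of Lipschitz functions $f:\partial D\to[2,3]$ with $|df|\le1$. It is complete in the uniform metric. For $f\in\mathcal G$, let $G_f$ be its graph and $W_f=D\cup\{s<f\}$. Send a set $E\subset N$ to
$$\Theta_fE=(E\cap W_f)\cup(I_+\setminus W_f)\subset M .$$
The map $\Theta_f$ is $L^1$-continuous, and $\Theta_f\hat\Phi=\Phi$. With traces taken from inside $W_f$,
$$P(\Theta_fE)=P(E;W_f)+\int_{G_f}\operatorname{tr}1_{E\triangle I_+}.\tag{8}$$

*Energy.* Let $U=\partial D\times(1,3)$. Integrating along the $s$-lines bounds the last term of (8) by
$$C\big(P(E;U)+|(E\triangle I_+)\cap U|\big),$$
with $C$ independent of $f$. This is at most $C'\mathcal E_{p_0}(E;U)$, since $|h_0|$ is bounded away from zero on $U$. On $D_3$ we have $\mathcal E_p\le\mathcal E_{p_0}$ as measures, and $\Theta_fE$ has no energy outside $\overline{W_f}$. So for $R\ge1+C'$,
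$$\mathcal E_p(\Theta_fE)\le\mathcal E_{wp_0}(E).\tag{9}$$

*Continuity.* Suppose $\mathcal H^n(\partial^*E\cap G_f)=0$ and $E_j\to E$ in $\mathbf F$. Then $P(E_j;W_f)\to P(E;W_f)$, so the traces converge in $L^1$ [AFP, Theorem 3.88]. By (8), $\Theta_f$ is $\mathbf F$-continuous at $E$. In particular, it is $\mathbf F$-continuous at every $\hat\Phi(x)$.

*Choice of $f$.* Let $(\Phi_i)$ be admissible for $\hat\Phi$, and put
$$m_i(f)=\sup_{x\in X}\mathcal H^n(\partial^*\Phi_i(x)\cap G_f).$$
Since $\Phi_i(X)$ is $\mathbf F$-compact, $m_i$ is upper semicontinuous on $\mathcal G$. We claim that the open set $\{m_i<\beta\}$ is dense for every $\beta>0$.

Smooth functions $f$ with $2<f<3$ and $|df|<1$ are dense in $\mathcal G$. Given one, let $f_j=f+a\,d_j$, where $a=1-\max|df|$ and $d_j$ is the distance to a finite $1/j$-net of $\partial D$. Then $f_j\in\mathcal G$ for large $j$, and $f_j\to f$.

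For an $n$-plane $\pi$ at a point of the collar, let $\psi(\pi)$ be the norm of the restriction of $d(s-f)$ to $\pi$. This continuous function vanishes on the tangent planes of $G_f$. It is at least a fixed $c>0$ on almost every tangent plane of $G_{f_j}$, because $|df_j-df|=a$ almost everywhere.

Two rectifiable sets have the same tangent planes almost everywhere on their intersection. So if $E_j\to E$ in $\Phi_i(X)$, varifold convergence gives
$$c\limsup_j\mathcal H^n(\partial^*E_j\cap G_{f_j})\le\limsup_j\int_{\partial^*E_j\cap G_{f_j}}\psi\le\int_{\partial^*E\cap G_f}\psi=0 .$$
By compactness $m_i(f_j)\to0$, which proves the claim.

By Baire's theorem, some $f\in\mathcal G$ has $m_i(f)=0$ for all $i$. For this $f$, the families $\Theta_f\Phi_i$ are $\mathbf F$-continuous, and the $\Theta_f\Psi_i$ are flat homotopies to $\Phi$. The condition over $Z$ is preserved, since $\Theta_f$ is $\mathbf F$-continuous at each point of the compact set $\hat\Phi(Z)$. So $(\Theta_f\Phi_i)$ is admissible for $\Phi$, and (9) proves the lemma. ∎

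**Lemma 6.** *Let $R$ be large and $q$ close to $p_0$. Let $\Omega$ be a critical domain for $wq$ of energy at most $\Lambda$. Then every component of $\partial\Omega$ that meets $\{|t|\le1/2\}$ is strictly stable.*

*Proof.* For $p_0$, the slices of the neck satisfy $H-h_0=t$, and $S$ has $\mathcal J=-\Delta+1$. Write $q=(g',h')$. The implicit function theorem gives a strictly stable $h'$-PMC graph $S'=\{t=u\}$, with $u$ small and $w=1$ near $S'$.

Consider the leaves $\{t=u+r\}$ for $|r|\le1$. On them, $H-h'$ vanishes at $r=0$ and is $C^1$-close to $r$, so it has the sign of $r$. The term $\partial_\nu\log w$ has the same sign or is zero.

By Lemma 1, $\overline\Omega$ misses $\{3/4\le t\le5/4\}$, which contains the leaf $r=1$. By Lemma 2, it misses $\{0<r\le1\}$. By the symmetry, $\Omega$ contains $\{-1\le r<0\}$. Hence $\partial\Omega\cap\{|r|\le1\}=S'$. ∎

### Conclusion

Fix $R$ as in Lemmas 5 and 6. By (7) and Lemma 5, $\hat\Phi$ is nontrivial for $wp_0$ and its energies are less than $\Lambda$.

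By (Z1), choose $q$ with $wq$ good, so close to $p_0$ that these two properties persist and Lemma 6 applies. We also require that the function of $q$ has the same strict sign as $h_0$ outside
$$K'=\{\operatorname{dist}(\cdot,K)\le\varepsilon\}\cup\{|t|\le1/2\}.$$
Then $K'$ carries $\hat\Phi$ for the pair $wq$.

Proposition 4 gives a critical domain $\Omega$ for $wq$, of energy at most $\Lambda$ and index at most $k$, with an unstable boundary component meeting $K'$. By Lemma 6, that component comes within distance $\varepsilon$ of $K$. Also, $\partial\Omega$ has area at most $\Lambda$, since energy dominates perimeter.

Now let $D$ run through an exhaustion of $M$. On $D$ we have $wq=q$. Choose $\varepsilon\to0$ and $q$ so that these pairs converge locally smoothly to $(g,h)$. Apply (C) to the hypersurfaces $\partial\Omega\cap\operatorname{int}D$.

The limit $\Sigma$ is a smooth, almost embedded $h$-PMC hypersurface of index at most $k$, and it meets the compact set $K$. It is complete because it is properly immersed in a complete manifold. Its area is at most $\max_X\mathcal E_p\circ\Phi$, which gives the stated bound by (1). ∎

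## 6. The barrier theorem

**Corollary** ([S2, Theorem 1.4]). *Let $(\overline M,g)$ be compact with interior $M$ and dimension $3\le n+1\le 7$. Suppose $h<H$ on $\partial\overline M$ for the outward normal. If there is a nontrivial sweepout by sets lying in a compact subset of $M$, then $M$ contains a smooth, closed, almost embedded $h$-PMC hypersurface.*

*Proof.* Parametrize a thin boundary collar by $s\in[-2,10]$, with $\partial\overline M=\{s=10\}$. Choose it disjoint from the sweepout and with $H>h$ on its leaves. Lower $h$ on $\{s>-2\}$ so that it is negative on $\{s\ge-1\}$. This does not decrease $\mathcal A^h$ and does not change it on the sweepout, which therefore stays nontrivial.

Run §5 with $D=M\setminus\{s>0\}$ and with $w$ a nondecreasing function of $s$. The construction does not use completeness of $M$. For $R$ large and $q$ close to $p_0$, Lemmas 1 and 2 show that $\overline\Omega$ misses $\{-2<s\le2\}$. So the limit $\Sigma$ lies in the compact set $M\setminus\{s>-2\}$, where $h$ was not changed. ∎

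## Appendix: proof of (C)

This is the standard argument of [Sh, Z], written locally.

*Convergence away from finitely many points.* Among any $k+1$ disjoint open sets, $\Sigma_j$ is stable in one. Diagonalize over a countable base. This gives a subsequence and a set $\mathcal Y$ of at most $k$ points, such that every other point has a neighbourhood in which $\Sigma_j$ is eventually stable.

In these dimensions, stable almost embedded PMC hypersurfaces of bounded area in an open set $V$ satisfy $|A|\le C/\operatorname{dist}(\cdot,\partial V)$ [ZZ, Theorem 3.6]. The estimate is proved by blow-up, so it is uniform for smoothly converging pairs. Hence, along a further subsequence, $\Sigma_j$ consists locally off $\mathcal Y$ of boundedly many ordered graphs that converge smoothly.

Two limit graphs that touch with the same normal coincide, by the strong maximum principle. So the limits of $(y_j,\nu_j(y_j))$, $y_j\in\Sigma_j$, form a submanifold $\Sigma$ of the unit tangent bundle of $M\setminus\mathcal Y$. Its projection is a proper, almost embedded $h$-PMC immersion of area at most $\Lambda$.

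For large $j$, each compact piece of $\Sigma$ is finitely covered by a nearby piece of $\Sigma_j$. Lift test functions and divide them by the square root of the degree. This shows $\operatorname{index}\Sigma\le k$.

*The remaining points.* Let $y\in\mathcal Y$ be a limit of points of $\Sigma_j$. For each small $r$ and large $j$, monotonicity bounds the area of $\Sigma_j\cap B_r(y)$ above and below by fixed multiples of $r^n$. The two bounds put definite area in an annulus at each scale, so $y$ lies in the closure of $\Sigma$. The upper bound and a cutoff show that $\Sigma$ has bounded generalized mean curvature across $y$.

Since $\Sigma$ has finite index, it is stable in a punctured ball about $y$. There $|A|\le C/\operatorname{dist}(\cdot,y)$. Every tangent cone at $y$ is therefore stable and smooth away from the origin, and it is embedded by the maximum principle. Since $n\le6$, it is a hyperplane with multiplicity [Si].

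Thus in every small annulus $\Sigma$ consists of nearly flat, nearly parallel sheets. Along one component the normal is nearly constant at each scale. So the component does not touch itself, and ordering by height shows that it is a single sheet.

Near $y$, then, $\Sigma$ is a finite union of embedded punctured discs, each of density one. By Allard's theorem and Schauder estimates, each extends smoothly across $y$, and all have the same tangent plane. Over every closed annulus in that plane, any two of the discs are limits of disjoint graphs in $\Sigma_j$. So the discs are ordered, and the extension is almost embedded. Points have zero capacity when $n\ge2$, so the index is still at most $k$. ∎
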